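\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\begin{center}
{\LARGE A short proof that first order spectra of random graphs accumulate at unit fractions\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{intro}

The Erd\H{o}s--R\'enyi random graph $G(n,p)$ has the vertex set $[n]=\{1,\ldots,n\}$, and each pair of vertices is an edge with probability $p$, independently of the other pairs. First order formulae about graphs use two relations, adjacency $\sim$ and equality. We write $\mathcal{L}_k$ for the set of properties expressible by sentences of quantifier depth at most $k$.

The {\it spectrum} $S^1(L)$ of a property $L$ consists of those $\alpha\in(0,1)$ for which ${\sf P}(G(n,n^{-\alpha})\models L)$ tends neither to $0$ nor to $1$. Let $S_k^1$ be the union of the spectra of all $L\in\mathcal{L}_k$, and let $(S_k^1)'$ be its set of limit points.

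Shelah and Spencer~\cite{SS} showed that spectra of first order properties contain only rational numbers. Nevertheless, $S^1_k$ is infinite for large $k$~\cite{Spencer_inf}. Zhukovskii~\cite{Zhuk_law} proved that $S_k^1$ has no points below $\frac{1}{k-2}$, and Spencer and Zhukovskii~\cite{SZ} proved that $\min(S_k^1)'\leq\frac{1}{k-11}$ for $k\geq 15$. In 2016, Zhukovskii~\cite[Theorem~1]{Zhuk_inf} established that
\begin{equation}
 \frac{1}{\lfloor k/2\rfloor}\in(S_k^1)'\quad\text{for every }k\geq 5.
\label{main}
\end{equation}
In particular, $S_5^1$ is infinite. The depth $5$ is best possible, as was later shown by Yarovikov and Zhukovskii~\cite{YZ}. Popova~\cite[Theorem~11]{Popova} found the limit point $1/l$ of $S_k^1$, $k\geq 5$, where $l$ is the largest integer with $l(l+2)\leq\binom{k}{2}$.

In this paper, we give a short proof of~(\ref{main}), the main theorem of~\cite{Zhuk_inf}. (The results of~\cite{Zhuk_inf} on $\alpha$ close to $1$ are not considered here.) The only outside facts used in the proof are the inequalities of Markov, Cauchy--Schwarz and Chernoff. The result is stated in Section~\ref{new}. Section~\ref{small} contains two probabilistic estimates, and Section~\ref{proofs} completes the proof.

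\section{New results}
\label{new}

\begin{theorem}
For every integer $t\geq 2$, there is a property $L\in\mathcal{L}_{t+3}$ such that
$$
 \frac1t+\frac{1}{tm+1}\in S^1(L)\quad\text{for all integers }m\geq 2t.
$$
\label{th}
\end{theorem}

If $k\geq 5$, then $2\leq\lfloor k/2\rfloor\leq k-3$. So, letting $m\to\infty$, we get~(\ref{main}) in a stronger form.

\begin{corol}
For every $k\geq 5$, the numbers $\frac12,\frac13,\ldots,\frac{1}{k-3}$ belong to $(S_k^1)'$. In particular, $\frac{1}{\lfloor k/2\rfloor}\in(S_k^1)'$.
\end{corol}

Together with~\cite{Zhuk_law}, this gives $\frac{1}{k-2}\leq\min(S_k^1)'\leq\frac{1}{k-3}$.

The outline of our sentence is taken from~\cite{Zhuk_inf}. One chooses $t$ vertices and forces them to have many common neighbors by requiring that no vertex $z$ is joined to all these neighbors by suitable paths of length $2$. The absence of dense subgraphs then determines the whole configuration. In~\cite{Zhuk_inf}, the configuration and its extension by $z$ are {\it both} exactly at their thresholds. One therefore has to estimate the probability that the configuration appears and its extension does not. This is done in Lemma~1 of~\cite{Zhuk_inf}, which rests on limit theorems for strictly balanced graphs and pairs. A Poisson version of that lemma is among the tools of~\cite{Popova}.

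We remove this step. The configuration of~\cite{Zhuk_inf} is made dense by a clique on $2t$ vertices. Instead, we attach $t-1$ extra vertices to every common neighbor {\it except one}. (Attaching a piece to every member of a definable set is a device from the proof of Theorem~2 in~\cite{Zhuk_inf}.) Because of the exception, $z$ exists when there are $m$ common neighbors and cannot exist in a configuration with $m+1$ of them, so there is no borderline case. As a result, $L$ is asymptotically just the property of containing one fixed graph. Dropping the clique also lowers the depth from $\max\{2t,t+3\}$ to $t+3$.

\section{Small subgraphs in the random graph}
\label{small}

From now on, $t\geq 2$ and $m\geq 2t$ are fixed, and ``a.a.s.'' means ``with probability tending to $1$ as $n\to\infty$''. Put
$$
 s=tm+1,\qquad \alpha=\frac1t+\frac1s,\qquad \delta=t\alpha-1=\frac ts,\qquad p=n^{-\alpha}.
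$$
Since $tm<s<t(m+1)$ and $\delta<\frac1m\leq\frac1{2t}<\frac{\alpha}{2}$, we have
\begin{equation}
 m\delta<1<(m+1)\delta,\qquad\quad \left(t-\tfrac12\right)\alpha<1.
\label{ineq}
\end{equation}
For a graph $F$ with $v(F)$ vertices and $e(F)$ edges, let $f(F)=v(F)-\alpha e(F)$. The expected number of copies of $F$ in $G(n,p)$ is $O(n^{f(F)})$. Adding a new vertex together with $t$ edges decreases $f$ by $\delta$. Subgraphs and copies need not be induced.

Define a graph $H$ as follows. Start with $t$ pairwise non-adjacent vertices $x_1,\ldots,x_t$. Add vertices $y_0,y_1,\ldots,y_m$, each joined to all of $x_1,\ldots,x_t$. Finally, for $2\leq i\leq t$ and $1\leq j\leq m$, add a vertex $w_{i,j}$ joined to $y_j$ and to all of $x_1,\ldots,x_t$ except $x_i$. We have added $m+1+(t-1)m=s$ vertices, each with $t$ edges, so $f(H)=t-s\delta=0$.

The first lemma is the usual moment computation (cf.~\cite[Section~3.1]{JLR}).

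\begin{lemma}
For large $n$, the probability that $G(n,p)$ contains a copy of $H$ is bounded away from $0$ and from $1$.
\label{copy}
\end{lemma}

{\it Proof.} We first check that $f(F)\geq 0$ for every $F\subseteq H$. Assign each edge of $F$ to the endpoint that was added later. Then $x_1,\ldots,x_t$ receive no edges, and every other vertex receives at most $t$. If $F$ contains all of $x_1,\ldots,x_t$, this gives $f(F)\geq t-s\delta=0$. Suppose that $F$ misses some $x_i$. A vertex that receives $t$ edges must then be $w_{i,j}$ for some $j$ with $y_j\in V(F)$, and this $y_j$ receives fewer than $t$. So at most half of the vertices of $F$ receive $t$ edges. Hence $e(F)\leq(t-\frac12)v(F)$, and $f(F)\geq 0$ by~(\ref{ineq}).

Let $N$ count the copies of $H$ in $G(n,p)$, and let $a$ be the number of automorphisms of $H$. Permuting the indices $j\in[m]$ shows that $a\geq 2$. As $f(H)=0$, we get
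$$
 {\sf P}(N>0)\leq{\sf E}N\to 1/a\leq 1/2.
$$
The pairs of copies whose intersection is isomorphic to a given, possibly empty, graph $F\subseteq H$ contribute $O(n^{2f(H)-f(F)})=O(1)$ to ${\sf E}N^2$. Thus ${\sf E}N^2=O(1)$, and ${\sf P}(N>0)\geq({\sf E}N)^2/{\sf E}N^2$ is bounded away from $0$. $\Box$\\

Given distinct vertices $x_1,\ldots,x_t$ of a graph, we partition the remaining vertices into the classes
$$
 C_I=\bigl\{w\notin\{x_1,\ldots,x_t\}:\ w\nsim x_i\text{ for }i\in I,\ \ w\sim x_i\text{ for }i\in[t]\setminus I\bigr\},\qquad I\subseteq[t].
$$
Thus $C_\varnothing$ is the set of common neighbors of $x_1,\ldots,x_t$. The second lemma is an extension statement of the kind studied by Spencer~\cite{Spencer_ext}. In our case it reduces to independent trials.

\begin{lemma}
A.a.s., for all distinct vertices $x_1,\ldots,x_t,y_1,\ldots,y_m$ of $G(n,p)$, there is $z\in C_{[t]}$ such that, for every $j\in[m]$, the vertices $z$ and $y_j$ have a common neighbor in $C_{\{1,2\}}$.
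\label{ext}
\end{lemma}

{\it Proof.} Let $n$ be large, and put $c=\frac{1}{4(m+2)}$. Fix the $t+m$ vertices and split the others into sets $U_0,\ldots,U_m$ of size at least $4cn$. Expose the edges at the fixed vertices, and let
$$
 Z=U_0\cap C_{[t]},\qquad W_j=\{w\in U_j\cap C_{\{1,2\}}:\ w\sim y_j\},\quad j\in[m].
$$
The sizes of these sets are binomial, with success probabilities $(1-p)^t\geq\frac12$ and $p^{t-1}(1-p)^2\geq\frac12p^{t-1}$ respectively. Chernoff's inequality~\cite[Theorem~2.1]{JLR} states that ${\sf P}(\xi\leq{\sf E}\xi/2)\leq e^{-{\sf E}\xi/8}$ for a binomial variable $\xi$. So, except with probability at most $(m+1)\exp(-cnp^{t-1}/4)$, we have $|Z|\geq cn$ and $|W_j|\geq cnp^{t-1}$ for all $j$.

Assume these bounds and expose the remaining edges. A vertex $z\in Z$ has a neighbor in $W_j$ with probability at least $1-\exp(-cnp^t)\geq\frac c2n^{-\delta}$. For different pairs $(z,j)$, these events depend on disjoint sets of edges. So the probability that no $z\in Z$ has neighbors in all of $W_1,\ldots,W_m$ is at most
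$$
 \left(1-(c/2)^mn^{-m\delta}\right)^{cn}\leq\exp\left(-c(c/2)^m\,n^{1-m\delta}\right).
$$
By~(\ref{ineq}), both $np^{t-1}$ and $n^{1-m\delta}$ are positive powers of $n$. A union bound over the at most $n^{t+m}$ choices of the fixed vertices finishes the proof. $\Box$

\section{Proof of Theorem~\ref{th}}
\label{proofs}

Let $L$ say that there are distinct vertices $x_1,\ldots,x_t$ for which $A$ is true and $B$ is false, where
\begin{align*}
 A&=\exists u\ \ \forall y\in C_\varnothing\setminus\{u\}\ \ \bigwedge_{i=2}^{t}\ \exists w\in C_{\{i\}}\ \ (w\sim y),\\
 B&=\exists z\in C_{[t]}\ \ \forall y\in C_\varnothing\ \ \exists w\in C_{\{1,2\}}\ \ (w\sim y\ \wedge\ w\sim z).
\end{align*}
Membership in $C_I$ is a quantifier-free condition, so $L\in\mathcal{L}_{t+3}$. Note that $L$ does not depend on $m$.

Let $\mathcal{G}$ be a graph on at least $t+m$ vertices with the following two properties.
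\begin{enumerate}
\item Every subgraph $F\subseteq\mathcal{G}$ with at most $2v(H)$ vertices satisfies $f(F)\geq 0$.
\item The conclusion of Lemma~\ref{ext} holds in $\mathcal{G}$.
\end{enumerate}
By Markov's inequality and Lemma~\ref{ext}, a.a.s.\ $G(n,p)$ has both properties. We show that {\it $\mathcal{G}$ satisfies $L$ if and only if it contains a copy of $H$}.

Both directions use the same count. Let $F\subseteq\mathcal{G}$, and let $T,Y\subseteq V(F)$ be disjoint, with $|T|=t-1$. Suppose that, for each $y\in Y$, we are given a {\it witness}: a vertex outside $F$ that is adjacent to $y$ and to all of $T$. Add the witnesses and these edges to $F$, and call the result $F'$. If there are $r\leq|Y|$ distinct witnesses, then we have added $r$ vertices and $r(t-1)+|Y|$ edges. Since $1-(t-1)\alpha>0$,
\begin{equation}
 f(F')-f(F)=r\bigl(1-(t-1)\alpha\bigr)-\alpha|Y|\leq-\delta|Y|,
\label{count}
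\end{equation}
with equality only if the witnesses are all distinct.\\

Suppose that $\mathcal{G}$ satisfies $L$, and fix the corresponding $x_1,\ldots,x_t$ and $u$. As $B$ is false, Property~2 gives $|C_\varnothing|\geq m+1$. Choose distinct $y_0,y_1,\ldots,y_m\in C_\varnothing$ with $y_1,\ldots,y_m\neq u$. The complete bipartite graph between these vertices and $x_1,\ldots,x_t$ has $f=t-(m+1)\delta$. For $i=2,\ldots,t$ in turn, enlarge it by the witnesses in $C_{\{i\}}$ that $A$ provides for
$$
 T=\{x_1,\ldots,x_t\}\setminus\{x_i\},\qquad Y=\{y_1,\ldots,y_m\}.
$$
The classes $C_I$ are disjoint, so at each step the witnesses lie outside the current graph. By~(\ref{count}), the final graph $F$ satisfies
$$
 f(F)\leq t-(m+1)\delta-(t-1)m\delta=t-s\delta=0.
$$
Since $v(F)\leq v(H)$, Property~1 forces equality at every step. Hence all witnesses are distinct, and $F$ is a copy of $H$.\\

Conversely, suppose that $H\subseteq\mathcal{G}$. Adding one more edge to $H$ would give $f=-\alpha$, and adding a new common neighbor of $x_1,\ldots,x_t$ would give $f=-\delta$. So, by Property~1, the subgraph $H$ is induced and $C_\varnothing=\{y_0,\ldots,y_m\}$. In particular, $w_{i,j}\in C_{\{i\}}$, and $A$ is true with $u=y_0$.

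Assume that $B$ is also true. The vertex $z$ and the vertices $w$ given by $B$ lie in classes $C_I$ with $|I|\geq 2$, hence outside $H$. Each such $w$ is adjacent to $z$, so it differs from $z$. Apply~(\ref{count}) to the graph $F$ consisting of $H$ and the isolated vertex $z$, with
$$
 T=\{z\}\cup\{x_i:\ 3\leq i\leq t\},\qquad Y=\{y_0,\ldots,y_m\}.
$$
We obtain a subgraph $F'$ with at most $v(H)+m+2\leq 2v(H)$ vertices and, by~(\ref{ineq}),
$$
 f(F')\leq 1-(m+1)\delta<0.
$$
This contradicts Property~1. So $B$ is false, and $\mathcal{G}$ satisfies $L$.\\

It follows that ${\sf P}(G(n,p)\models L)$ differs by $o(1)$ from the probability that $G(n,p)$ contains a copy of $H$. By Lemma~\ref{copy}, it tends neither to $0$ nor to $1$. Thus $\alpha=\frac1t+\frac1{tm+1}\in S^1(L)$. $\Box$

\end{document}
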